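# Steady States and Coarsening of Vicious Civilizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogeneous war model of Ispolatov, Krapivsky and Redner. Domains nucleate, grow and fight on contact; the smaller is destroyed, and the larger loses a fraction $\epsilon$ of the loser's size. The steady and coarsening regimes of this model were inferred from simulations and rate equations. We prove that both occur in the one-dimensional process itself. For $\epsilon=1$ we find the exact many-domain steady state. For $\epsilon=0$ we show that the time-averaged empty fraction decays between two powers of time, and that the Sierpinski value $2-\ln3/\ln2$ bounds the decay exponent from above. We also solve the open threshold problem for the rate equation of domain sizes. A steady solution of finite mean exists for every $\epsilon>0$. Its tail is exponential above an explicit threshold $\epsilon_*\approx0.1014$. At and below $\epsilon_*$ the mean size is exactly $1/(2\epsilon)$ and the tail is algebraic, with a continuously varying exponent that we determine.

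## I. INTRODUCTION

### (a) Background

Ispolatov, Krapivsky and Redner (IKR) [1] introduced a model of growing domains that go to war when they meet. With a steady input of new domains, their simulations showed a steady state for fairness $\epsilon>1/2$ and coarsening for $\epsilon<1/2$. Three questions remained open.

1. At $\epsilon=1$ their rate equations give exponential distributions of domains and gaps, and IKR suggested that the size distribution is exact. The same approximation, however, misses the characteristic age by a factor of about three.
2. At $\epsilon=0$ they measured an empty fraction decaying as $t^{-\gamma}$ with $\gamma\approx0.33$, while a deterministic caricature gave $2-\ln3/\ln2\approx0.415$. There was no proof that the random model coarsens, and no relation between the two numbers.
3. Their steady size equation has an acceptable solution at $\epsilon=1$ and a solution of infinite mean at $\epsilon=0$. They were unable to find where its behavior changes.

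Later work on competing domains [2–4] treats different rules and, to our knowledge, leaves these questions open. We answer them here.

### (b) The War Model

Domains are disjoint intervals whose edges move outward at speed $V$. Seeds fall as a Poisson process of rate $\mu$ per unit length and time. A seed in empty space becomes a domain of size zero, and other seeds are discarded. When domains of sizes $x>y$ touch, the smaller is removed and the adjoining edge of the larger retreats by $\epsilon y$.

We choose units with $V=1/2$ and $\mu=1$, so domains grow and gaps close at unit rate. The system starts empty. We write $E(t)$ for the mean empty fraction, $N(t)$ for the density of domains, and $\bar E(t)=t^{-1}\int_0^tE(s)\,ds$. The positive constants $c,C$ may change from line to line.

If the sizes of combatants are taken to be independent, the scaled steady size distribution obeys Eq. (24) of [1],

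$$
\tfrac12P'(x)=\int_0^{\bar x}P(y)P(x+\epsilon y)\,dy-P(x),\qquad P(0)=1,\qquad \bar x\equiv\frac{x}{1-\epsilon}. \tag{1}
$$

A solution means a continuously differentiable probability density on $[0,\infty)$ that satisfies (1).

### (c) Overview of Results

For fair wars we use a ring of length $L$, on which a domain is removed if its own two ends meet. Let $\Pi$ give weight 1 to the empty ring, and let it be Lebesgue measure in the $2n$ edge positions on configurations of $n$ unlabelled domains.

**Theorem 1.** *For $\epsilon=1$ the unique steady state is $\Pi/(2\cosh L-1)$, and the process converges to it. As $L\to\infty$, all domain and gap lengths in this state become independent exponential variables of mean 1. Moreover, $E(t)\ge c$ uniformly in $t$ and in large $L$.*

**Theorem 2.** *For $\epsilon=0$ on the infinite line, there is a $\gamma_0>0$ such that, for large $t$,*

$$
c\,t^{-(2-\ln3/\ln2)}\le\bar E(t)\le C\,t^{-\gamma_0}. \tag{2}
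$$

For the rate equation, define for $1<\alpha<2$

$$
\Phi(\alpha,\epsilon)=-1+\frac{2\alpha^2\epsilon}{\alpha-1}+\alpha\int_0^1\frac{(1-\epsilon u)^{2\alpha}-1+2\alpha\epsilon u}{u^{1+\alpha}}\,du. \tag{3}
$$

Let $\epsilon_*\approx0.1014$ be the unique solution of $\min_\alpha\Phi(\alpha,\epsilon)=0$. For $\epsilon\le\epsilon_*$, let $\alpha(\epsilon)$ be the smallest zero of $\Phi$.

**Theorem 3.** *Equation (1) has a solution for each $0<\epsilon<1$. Every solution has finite mean and the following properties.*

*(i) If $\epsilon>\epsilon_*$, then $\langle x\rangle>1/(2\epsilon)$ and $P(x)\le Ce^{-cx}$.*

*(ii) If $\epsilon\le\epsilon_*$, then $\langle x\rangle=1/(2\epsilon)$, and a positive moment $\langle x^s\rangle$ is finite exactly when $s<\alpha(\epsilon)$.*

*(iii) As $\epsilon\downarrow\epsilon_*$, we have $\langle x^2\rangle\ge\exp(c/\sqrt{\epsilon-\epsilon_*})$, with $c$ independent of $\epsilon$.*

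Sections II–IV prove these theorems in turn, and Sec. V discusses what remains open. Two calculations are placed in the Appendices.

## II. FAIR WARS IN ONE DIMENSION

### (a) The Reversed Process

We verify stationarity by constructing the time-reversed process [5]. Similar structure is known for the Poisson steady states of the kink gas [6] and of Hammersley's process [7]. Those models do not have the jumps that a war produces.

A fair war at position $z$, with a loser of size $y$, clears the interval $[z-y,z+y]$. The winner's new edge is at distance $y$ from $z$, and the other end of the resulting gap is farther away. The point $z$ and the final configuration therefore determine the whole event.

This suggests the following *reversed process*. Domains shrink at unit rate and vanish at size zero. Points fall in empty space at unit rate per unit length. If a point $z$ falls at distance $y$ from the nearest edge, that edge moves to $z$, and a domain of size $y$ is placed against it on the other side of $z$. On an empty ring, the point creates a domain of size $L$ with both ends at $z$.

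Every point of a gap except its midpoint undoes exactly one admissible war. Thus the two processes have the same histories, read in opposite directions.

### (b) The Exact Steady State

Consider a history on $[0,t]$ that leads from configuration $\omega_0$ to $\omega_t$ and has empty space-time area $A$. Its forward and reversed weights are

$$
\Pi(d\omega_0)\,e^{-A}\prod_{\rm births}dz\,ds
\qquad\text{and}\qquad
\Pi(d\omega_t)\,e^{-A}\prod_{\rm wars}dz\,ds. \tag{4}
$$

These measures are equal. To see this, write a domain at time $s$ as $[w-s/2,\,u+s/2]$, so that $(w,u)$ is constant between events. A birth at $(z,s)$ creates the coordinates $(w,u)=(z+s/2,\,z-s/2)$. A war won by the left combatant makes the replacement

$$
(w_1,u_1,w_2,u_2)\ \longrightarrow\ \Bigl(w_1,\ 2u_1-u_2,\ z=\frac{u_1+w_2}{2},\ s=w_2-u_1\Bigr). \tag{5}
$$

Both maps have Jacobian of modulus 1. The same is true of the mirror image of (5), and of the map from $(w,u)$ to the place and time at which a domain meets itself. Composing these maps for each fixed order of events proves the equality. It also shows that ties and simultaneous events have measure zero.

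The reversed process creates domains at rate at most $L$, so it does not explode and its histories have total probability 1. Integrating (4) at fixed $\omega_t$ shows that $\Pi$ is stationary.

Let $g(\omega)$ be the total gap length. Expanding in the off-diagonal entries gives

$$
\int e^{-\lambda g}\,d\Pi={\rm Tr}\,\exp\left[L\begin{pmatrix}-\lambda&1\\1&0\end{pmatrix}\right]-1, \tag{6}
$$

where the last term removes the fully covered ring. The total weight is $2\cosh L-1$. For $L\to\infty$ the same transfer matrix describes a two-state Markov process in space that flips at unit rate. All domain and gap lengths are then independent and exponential, and $E=N=1/2$.

A ring with $n$ domains empties if no seed falls for a time $nL$. The empty state is therefore accessible from every state, which makes the steady state unique. The empty state also has positive stationary weight and an exponential holding time. Convergence follows from the renewal theorem.

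### (c) Absence of Coarsening

It remains to exclude a coarsening transient that lengthens with $L$. Let $G$ be the event that, during $[0,1/4]$, the empty area $A$ is at least $L/8$ and the number of wars $k$ is at most $L/16$.

A point is covered at time $s$ with probability at most $s^2/2\le1/32$. Each war requires a pair of seeds within distance $1/4$, and the mean number of such pairs is $L/64$. By Markov's inequality, $G$ fails with probability at most $1/16+1/4$.

In the reversed process, $\exp[-k+(1-e^{-1})A]$ has mean 1 from any starting state. The reversed probability of $G$ is therefore at most $\exp[L/16-(1-e^{-1})L/8]\le e^{-L/64}$.

The top eigenvalue of the matrix in (6) is at most $1/\lambda$. Taking $\lambda=\theta^{-1/2}$ gives $\Pi(g\le\theta L)\le2e^{2\sqrt\theta L}$. Since the empty ring has weight 1, Eq. (4) yields, for every $t\ge1/4$,

$$
{\rm Prob}[\,g(\omega_t)\le\theta L\,]\le\tfrac5{16}+2e^{(2\sqrt\theta-1/64)L}. \tag{7}
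$$

With $\theta=10^{-5}$ and $L$ large, $E(t)\ge\theta/2$. For $t\le1/4$ we already have $E(t)\ge31/32$. This proves Theorem 1.

## III. COMPLETELY UNFAIR WARS

### (a) Domains as Triangles

At $\epsilon=0$ size equals age, and the older combatant wins. The history of a domain is an inverted space-time triangle. Its height and the width of its top both equal the domain's final size, which we call the size of the triangle.

The fate of a seed up to time $t$ depends only on the fates of earlier seeds within distance $t$. The mean number of chains of $n$ such dependences is at most $(2t^2)^n/n!$, so the process is well defined on the line. In particular, the seeds that fall before time $s$ determine the *entire* triangles of all domains born before $s$.

### (b) The Sierpinski Bound

We use a theorem of Eggleston [8]: *if disjoint open equilateral triangles are removed from a closed equilateral triangle of the opposite orientation, the remaining set has Hausdorff dimension at least $\ln3/\ln2$.* Our triangles become equilateral after rescaling time.

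With probability $e^{-6}/64$, the strip $[-3t,3t]\times[0,1/t]$ contains exactly two seeds, one above $[-t/4,-t/8]$ and one above $[t/8,t/4]$. All other domains old enough to kill them are too far away, so these two survive until they meet. The lines of their facing edges and the time-zero axis bound an upright triangle $U$, of size comparable to $t$. No other triangle crosses the boundary of $U$.

Divide each side of $U$ into $m=\lceil t\rceil$ parts to form a triangular grid. Let $M$ be the number of upright cells that are not contained in the triangle of a domain. We claim that

$$
M\ge m^{\ln3/\ln2}. \tag{8}
$$

The cells contained in one domain's triangle, if any, form an inverted grid triangle. Remove the interiors of these grid triangles and of all other inverted cells. Repeat the same pattern in each of the $M$ remaining upright cells, and so on. Apart from countably many segments, the remainder is covered, for every $j$, by $M^j$ triangles of relative size $m^{-j}$. Its dimension is at most $\max(1,\ln M/\ln m)$, and Eggleston's theorem gives (8).

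Suppose $U$ contains $n$ births and has empty area $A$. Births and deaths cut the histories of its gaps into at most $3n+1$ pieces. A piece of duration $\theta$ sweeps an area of at least $\theta^2/2\ge\theta-1/2$. Gaps outnumber domains in $U$ at every time, so the sizes of the $n$ triangles sum to at most $A+(3n+1)/2$.

A cell counted by $M$ is either empty or meets the boundary of one of these triangles. A boundary of size $\ell$ meets $O(\ell+1)$ cells. Hence $M\le C(A+n+1)$.

Finally, $U$ lies in $[-t/2,t/2]\times[0,t]$. In this square, the empty area and the number of births both have mean $t^2\bar E(t)$. Averaging and using (8) gives the lower bound in (2).

### (c) Breaking a Chain of Deaths

For the upper bound we need large triangles near every point. The natural way to find one is to pass from a domain to its killer, then to that domain's killer, and so on. The obstacle is a long row of almost equal domains that die almost together. Such a row moves us far in space with little gain in size. We show that it also offers many chances to create a larger domain.

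Fix a small absolute constant $\eta$, and put $\ell_0=\eta^{-1/2}$. Sort triangles into *classes* of sizes $[\ell,(1+\eta)\ell)$, where $\ell=\ell_0(1+\eta)^k$ and $k\ge0$.

Let $B_0,\dots,B_3$ belong to one class, with $B_{j+1}$ the killer of $B_j$. Let $B_j$ die at time $d_j$, when it occupies the interval $I_j$, and set $d_0=0$. All four domains are alive at time 0 with size at least $\ell$, so $0=d_0\le\dots\le d_3<\eta\ell$. Consecutive ones are then less than $\eta\ell$ apart. They must lie in a row, say from left to right, and consecutive $I_j$ touch or overlap.

Consider the four strips $I_j\times(d_j,d_j+1/\ell]$. Their total area is less than 5. For the rest of this subsection we measure lengths and times in units of $\ell$. Then $I_j=[j,j+1]$ up to $O(\eta)$, and all four strips end before time $t_1=2\eta$.

We call this arrangement a *trial*. It *succeeds* if the strips contain exactly two seeds: a seed $p$ in strip 0 within $\eta$ of position $0.6$, and a seed $q$ in strip 1 within $\eta$ of position $1.9$. Success has probability at least $\rho_0=4\eta^2e^{-5}$.

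**After a success, $q$ grows to size at least $1.2$.** The interior of $I_j$ is empty at time $d_j$. Hence both seeds become domains, and no older domain reaches them by time $t_1$.

Consider any other domain that meets $J=[0.05,3.95]$ at time $t_1$. It was born after time 0. Indeed, the $B_j$ and everything between them at time 0 have died, and domains outside the row have not reached $J$. It therefore has size $O(\eta)$ and was born at a position in some $I_j$. A domain contains its birthplace and $B_j$ covers $I_j$ at time $d_j$, so this birth came after $d_j$. By the definition of success, it came after strip $j$ ended. The domain is thus younger than $p$, and if $j\ge1$ it is also younger than $q$.

It follows that every domain older than $p$ is at distance at least $0.55-O(\eta)$ from it at time $t_1$. So $p$ lives until time $0.5$.

The domains in $J$ that are older than $q$ were all born in $I_0$. Those to the right of $p$ are within $0.4+O(\eta)$ of $p$, so they die by time $0.4+O(\eta)$. They would need time $0.9-O(\eta)$ to reach $q$. Every other domain older than $q$ is at distance at least $1.3-O(\eta)$ from $q$. This proves the claim.

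### (d) Large Domains on Every Scale

We return to the original units. We show that there are constants $K,\rho>0$ such that, for all $x$, all $s\ge0$ and all $R\ge1$,

$$
{\rm Prob}\Bigl[\text{a triangle of size}\ge R\text{ meets }[x-KR,x+KR]\times[s,s+KR]\ \Big|\ \text{seeds before }s\Bigr]\ge\rho. \tag{9}
$$

We may round $R$ up to a class boundary.

To start, require that the box $|z-x|\le3\ell_0$, $s<t\le s+\ell_0+1$ contain a single seed, within distance 1 of $x$ and later than $s+\ell_0$. This has a fixed positive probability. Either that seed grows to size $\ell_0$, or it is first covered or killed by a domain born before $s$. In both cases we hold a living domain of size at least $\ell_0$ near $x$, at a stopping time no later than $s+2\ell_0+1$.

The chain of successive killers of this domain is determined by seeds that have already fallen, and sizes increase along it. Within each class, cut the chain into consecutive blocks of five, leaving at most four triangles over. The first four members of each block define a trial.

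Strips of different trials are disjoint. Suppose that the strips of chain members $B_i$ and $B_j$, with $j\ge i+2$, overlap in time. Then $d_j<d_i+\eta\ell$, where $\ell$ refers to the class of $B_i$. As before, $B_i,\dots,B_j$ lie in a row at time $d_i$, and $B_{i+1}$ separates the two strips. All strips lie after the stopping time, so the trials are conditionally independent.

Walk along the chain until a triangle of size at least $R$ is reached or a trial succeeds. After a success, restart from its seed $q$ at that trial's time $t_1$. This is again a stopping time, because all earlier trials have ended. The triangle of $q$ is in a higher class.

Since a success ends the visit to a class, the mean number of triangles visited in any class is at most $5/\rho_0+4$. Each moves the walk by $O(\ell)$ in space and time. Summing the geometric series over classes below $R$ gives a mean displacement of at most $CR$. Markov's inequality proves (9).

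Applied in successive time windows, (9) says that a typical empty point has covered regions nearby on a positive fraction of all scales. This is mean porosity in the sense of Koskela and Rohde [9]. Appendix A deduces the upper bound in (2), which completes Theorem 2.

The density of domains also decays. Domains smaller than $\ell$ were born within the last $\ell$ time units, and larger ones have density at most $1/\ell$. Averaging over time and optimizing $\ell$ gives $\bar N\le2\bar E^{1/2}$.

## IV. THE THRESHOLD OF THE RATE EQUATION

### (a) Existence and the Mean Size

Equation (1) is equivalent to a recursive distributional equation [10],

$$
X\overset{d}{=}\tfrac12Z+\sigma\,[\max(X_1,X_2)-\epsilon\min(X_1,X_2)]. \tag{10}
$$

Here $X_1,X_2$ are copies of $X$, $Z$ is exponential of mean 1, and $\sigma$ is 0 or 1 with equal probability, all independent. Indeed, a fixed point of (10) has a bounded density, which satisfies

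$$
P(x)=e^{-2x}+2\int_0^xdz\,e^{-2(x-z)}\int_0^{\bar z}P(y)P(z+\epsilon y)\,dy.
$$

This is the integrated form of (1). It shows that $P$ is positive and continuously differentiable.

At $\epsilon=0$ the map in (10) preserves stochastic order and fixes the law with tail $1/(1+x)$. For $\epsilon>0$ its output is smaller. It therefore preserves the set of laws with tail at most $1/(1+x)$. This set is convex and weakly compact, and the map is weakly continuous. The Schauder–Tychonoff theorem gives a solution.

Now take any solution, and put $S(x)=\int_x^\infty P$. Since $P$ and $P'$ are integrable, $P\to0$. At any point where $P(x)=\sup_{y\ge x}P(y)$, Eq. (1) gives $P'(x)\le-2P(x)S(\bar x)<0$. If $P$ increased anywhere, there would be such a point with $P'=0$. Hence $P$ is nonincreasing and $S$ is convex.

Another integrated form of (1) is

$$
P(x)=S(\bar x)^2+2\epsilon\int_0^{\bar x}S(y)P(x+\epsilon y)\,dy. \tag{11}
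$$

To check it, integrate by parts to write the right side as $2S(x)-S(\bar x)^2-2\int_0^{\bar x}P(y)S(x+\epsilon y)\,dy$. This equals 1 at $x=0$, and its derivative is $P'$ by (1).

Put $\Delta=2\epsilon\langle x\rangle-1$, allowing $\Delta=\infty$ for the moment. Physically, $\Delta$ is the mean rate at which a very large domain shrinks.

If $\Delta<0$, Eq. (11) gives $|\Delta|P\le S^2$. Then $1/S$ grows at most linearly and the mean is infinite, a contradiction.

If $\Delta>0$, choose $R$ with $r=2\epsilon\int_0^RS>1$. Equation (11) gives $P(x)\ge rP(x+\epsilon R)$ for $x\ge R$, so $P$ decays exponentially.

Thus every solution has finite mean, and **either $\Delta>0$ and the tail is exponential, or $\Delta=0$.**

### (b) A Comparison Principle

Define

$$
\mathcal F[f](x)=2\epsilon\int_0^{\bar x}[f'(x+\epsilon y)-f'(x)]f(y)\,dy-2\epsilon f'(x)\int_{\bar x}^\infty f(y)\,dy-f(\bar x)^2. \tag{12}
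$$

Then (11) reads

$$
\mathcal F[S]=\Delta P. \tag{13}
$$

The operator $\mathcal F$ is quadratic and commutes with dilations. Appendix B shows that

$$
\mathcal F[x^{-\alpha}]=\Phi(\alpha,\epsilon)\,x^{-2\alpha},\qquad1<\alpha<2. \tag{14}
$$

For other $\alpha>0$, one of the first two terms in (12) is $+\infty$.

Let $f,g$ be twice continuously differentiable on $(0,\infty)$, integrable at infinity, and $O(y^{-\beta})$ at zero for some $\beta<2$. Suppose that $D=f-g\ge0$ and $D(x)=0$, so that $D'(x)=0$. Subtracting, and integrating $D'(x+\epsilon y)f(y)$ by parts, gives at the point $x$

$$
\begin{aligned}
\mathcal F[f]-\mathcal F[g]={}&D(\bar x)^2+2\epsilon\int_0^{\bar x}[g'(x+\epsilon y)-g'(x)]D(y)\,dy\\
&-2\int_0^{\bar x}f'(y)D(x+\epsilon y)\,dy-2\epsilon f'(x)\int_{\bar x}^\infty D(y)\,dy.
\end{aligned} \tag{15}
$$

If $f$ is nonincreasing and $g$ is convex on $[x,\bar x]$, every term is nonnegative. We can therefore test $S$ by touching it from above or below, as in the theory of viscosity solutions [11].

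### (c) Selection of the Tail

**Touching from above.** Let $\epsilon\le\epsilon_*$ and $\alpha=\alpha(\epsilon)$. Suppose that $x^\alpha S(x)\to0$. Then this function attains a maximum, at which a multiple of $x^{-\alpha}$ touches $S$ from above. The last term of (15) is strictly positive. Hence $\Delta P<\Phi(\alpha,\epsilon)S^2=0$ at that point, which is impossible. We conclude that

$$
\limsup_{x\to\infty}x^{\alpha(\epsilon)}S(x)>0. \tag{16}
$$

It follows that $\langle x^{\alpha(\epsilon)}\rangle=\infty$, and so $\Delta=0$.

**Touching from below.** Now let $\epsilon$ be arbitrary and assume $\Delta=0$. In (12), use $S(y)\ge S(\bar x)$ in the first term and drop the second. This gives $0\ge2S(\bar x)[\epsilon xP(x)-S(x)]$. Thus $\psi(t)=\ln S(e^t)$ obeys

$$
-1/\epsilon\le\psi'<0. \tag{17}
$$

Choose $b>1$ such that $\Phi(\beta,\epsilon)>0$ for all $\beta\in(1,2)$ with $\beta\le b$. We claim that

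$$
S(x)\le Cx^{-b}. \tag{18}
$$

Let $g_\beta(y)=y^{-\beta}\exp(-\zeta\ln^2y)$. For some small $\zeta>0$ and all $\beta\in[1/2,b]$, this function is convex on $[1,1/(1-\epsilon)]$ and has $\mathcal F[g_\beta](1)>0$. Convexity follows from convergence to $y^{-\beta}$, with two derivatives, as $\zeta\to0$. If positivity failed along a sequence $\zeta_n\to0$, $\beta_n\to\beta$, Fatou's lemma in (12) would give $\mathcal F[y^{-\beta}](1)\le0$. That contradicts the choice of $b$.

Put

$$
\Psi(\tau)=\min_t\,[\psi(t)+\zeta(t-\tau)^2].
$$

By (17), the minimum is attained and $\Psi-\psi$ is bounded. At a minimizer $t$, a dilated multiple of $g_\beta$ touches $S$ from below, where $\beta=-\psi'(t)$. Since $\mathcal F[S]=0$, Eq. (15) forbids $\beta\in[1/2,b]$. Wherever $\Psi$ is differentiable we have $-\Psi'=\beta$, so $-\Psi'$ avoids this interval.

The function $\Psi(\tau)-\zeta\tau^2$ is a minimum of affine functions and is concave. Hence $-\Psi'$ has no downward jumps, and once it exceeds $b$ it stays above $b$. It cannot stay below $1/2$ forever, because $S(x)\le\langle x\rangle/x$. This proves (18).

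For $\epsilon\le\epsilon_*$, every $b\in(1,\alpha(\epsilon))$ is allowed. Together with (16), this gives part (ii) of Theorem 3. For $\epsilon>\epsilon_*$ we may take $b>1/\epsilon$, and then (18) contradicts (17). So $\Delta>0$, which gives part (i).

### (d) Approach to the Threshold

Let $\alpha_*=\alpha(\epsilon_*)$, let $\delta=\epsilon-\epsilon_*>0$ be small, and put $\nu=K\sqrt\delta$ for a large fixed $K$. By part (i), the function

$$
h(x)=x^{\alpha_*}\cosh(\nu\ln x)\,S(x)
$$

attains its maximum, say at $x=e^t$. Since $P\le1$, this maximum is at least $h(1/2)\ge1/8$. Convexity of $\ln\cosh$ gives

$$
S(y)\le\frac{h(x)\,y^{-\alpha_*}}{\cosh(\nu\ln y)}\le f(y)\equiv S(x)\,(y/x)^{-\beta},\qquad\beta=\alpha_*+\nu\tanh\nu t.
$$

Suppose $|\nu t|\le1$. Then $f-S\ge c\nu^2S(x)$ on $[2x,3x]$. The last term in (15), together with $\mathcal F[S]\ge0$, yields $\Phi(\beta,\epsilon)\ge c\nu^2$.

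On the other hand, $\Phi$ and $\partial_\alpha\Phi$ vanish at $(\alpha_*,\epsilon_*)$, so $\Phi(\beta,\epsilon)\le C\nu^2[K^{-2}+(\nu t)^2]$. For large $K$, we therefore have $|t|\ge c/\nu$ in all cases. Negative $t$ of this magnitude would make $h(x)<1/8$. Hence

$$
\langle x^2\rangle\ge e^{2t}S(e^t)\ge\tfrac18\exp[(2-\alpha_*-\nu)c/\nu],
$$

which proves part (iii). An essential singularity of this form also occurs in the Derrida–Retaux recursion [12,13].

## V. SUMMARY AND DISCUSSION

Both regimes reported by IKR occur in the spatial model. With fair wars, the empty fraction stays bounded away from zero, and the steady state factorizes completely in the large-ring limit. This explains why the rate equations give the right sizes. It places no such constraint on ages, which record past wars. With completely unfair wars, the system coarsens algebraically. If $E(t)\sim t^{-\gamma}$, then $0<\gamma\le2-\ln3/\ln2$, so the deterministic model of [1] is a true bound on the random one.

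The size equation loses its finite-mean solution only at $\epsilon=0$, but its character changes at $\epsilon_*$. Below this value the population adjusts itself so that a very large domain has exactly zero drift. The tail exponent rises from $\alpha=1+2\epsilon+O(\epsilon^2)$, through $3/2$ at $\epsilon=5-2\sqrt6$, to $\alpha_*\approx1.54$. Equation (1) therefore cannot account for the transition seen in simulations near $\epsilon=1/2$.

We have not located the threshold of the spatial model, for which our theorems cover only $\epsilon=0$ and $\epsilon=1$. The existence and value of $\gamma$ also remain open. Theorem 3 applies to every solution of (1), but does not assert uniqueness.

## APPENDIX A

We derive the upper bound in (2) from (9). The argument follows [9] and uses Bojarski's estimate for dilated squares [14].

Let $n=\lfloor\log_2(t/2K)\rfloor$, and take a point $z=(x,s)$ in $[0,t]\times[t/2,t]$. For $0\le k<n$, call scale $k$ *good* if the event in (9) occurs with $R=2^k$ and starting time $s-2^{k+1}K$. This event is decided by the seeds that fall before $s-2^kK$, which is the starting time for scale $k-1$. The number of good scales therefore dominates a binomial variable with parameters $(n,\rho)$. It is at least $\rho n/2$, except with probability at most $e^{-\rho n/8}$.

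Decompose the union of the open triangles into Whitney squares [15]. These have disjoint interiors, and their sides are comparable to their distances from the complement of the union.

Suppose that $z$ is empty and $k$ is good. The union then contains a disc of radius $c2^k$ centered within $C2^k$ of $z$. The Whitney square $Q$ containing that center has side between $c2^k$ and $C2^k$. Hence $z$ lies in the concentric dilate $\Lambda Q$, for a fixed $\Lambda$. A given square serves boundedly many scales, and all the squares used lie in a fixed region of area $Ct^2$.

Let $H=\sum_Q1_{\Lambda Q}$, summed over the Whitney squares in that region. Then $H\ge cn$ at each empty point with at least $\rho n/2$ good scales.

For $\phi\ge0$, let $\phi^*$ be its uncentered maximal function over squares. For $r\ge2$ and $r'=r/(r-1)$, the Hardy–Littlewood inequality [15] gives $\|\phi^*\|_{r'}\le Cr\|\phi\|_{r'}$. Thus

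$$
\int H\phi\le\Lambda^2\sum_Q|Q|\inf_Q\phi^*\le\Lambda^2\int_{\cup Q}\phi^*\le Cr\,t^{2/r}\|\phi\|_{r'}. \tag{A1}
$$

By duality, $\|H\|_r\le Cr\,t^{2/r}$. Choosing $r$ to be a small multiple of $n$ shows that the set $\{H\ge cn\}$ has area at most $t^2e^{-c'n}$.

Adding the two contributions to the mean empty area gives $\int_{t/2}^tE\le Ct^{1-\gamma_0}$ for some $0<\gamma_0<1$. Summing over dyadic time intervals proves the upper bound in (2).

## APPENDIX B

Substituting $y^{-\alpha}$ into (12) at $x=1$ gives

$$
2\epsilon\alpha\int_0^{1/(1-\epsilon)}\frac{1-(1+\epsilon y)^{-\alpha-1}}{y^\alpha}\,dy+\frac{2\epsilon\alpha(1-\epsilon)^{\alpha-1}}{\alpha-1}-(1-\epsilon)^{2\alpha}. \tag{B1}
$$

Both (B1) and (3) are analytic for $0<{\rm Re}\,\alpha<2$, $\alpha\ne1$. It suffices to compare them for $0<\alpha<1$. There the integral of $y^{-\alpha}$ cancels the middle term, and the substitution $u=y/(1+\epsilon y)$ leaves

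$$
-2\epsilon\alpha\int_0^1\frac{(1-\epsilon u)^{2\alpha-1}}{u^\alpha}\,du-(1-\epsilon)^{2\alpha}
=-1+\alpha\int_0^1\frac{(1-\epsilon u)^{2\alpha}-1}{u^{1+\alpha}}\,du.
$$

This equals (3), which proves (14).

The form (3) shows that $\Phi$ increases strictly with $\epsilon$, tends to $+\infty$ as $\alpha\to1$ or $2$, and exceeds $8\epsilon-1$. Also $\Phi(3/2,\epsilon)=-(1+\epsilon)(1-10\epsilon+\epsilon^2)$. Hence $\epsilon_*$ exists, is unique, and satisfies $5-2\sqrt6\le\epsilon_*<1/8$.

For $\epsilon\le1/8$, $\Phi$ is strictly convex in $\alpha$. The term $\alpha^2/(\alpha-1)$ is strictly convex. By Taylor's formula, the last term of (3) is

$$
2\epsilon^2\int_0^1\!\!\int_0^1(1-\theta)\,v(\alpha)\,e^{(\alpha-1)\kappa}\,d\theta\,du,\qquad v=\alpha^2(2\alpha-1),\qquad\kappa=\ln\frac{(1-\theta\epsilon u)^2}{u}>-\frac12.
$$

Since $0<v'<v''$ on $[1,2]$, we have $v''+2\kappa v'+\kappa^2v>0$, so this term is convex too.

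The threshold is thus the unique solution of $\Phi=\partial_\alpha\Phi=0$. Expanding (3) gives

$$
\Phi(\alpha,\epsilon)=\alpha\sum_{k\ge0}\binom{2\alpha}{k}\frac{(-\epsilon)^k}{k-\alpha}=-{}_2F_1(-2\alpha,-\alpha;1-\alpha;\epsilon). \tag{B2}
$$

The terms through $\epsilon^4$ give the quoted values $\epsilon_*\approx0.1014$ and $\alpha_*\approx1.54$.
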